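\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\inte}{int}
\let\phi\varphi

\title{Lagrangian tori and symplectic structures on $S^1\times M^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a symplectic form on the product of a circle with a fibered
three-manifold is standard as soon as it admits a chain of Lagrangian tori in
the expected homotopy classes. Such a form is diffeomorphic, and not merely
deformation equivalent, to a canonical one. On the four-torus, two Lagrangian
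tori meeting along a circle suffice. This replaces the Lefschetz fibration in a
theorem of Chen and Matveyev by a condition on a two-dimensional subset, applies
to certain pencils with non-empty base locus, and reduces their uniqueness
conjecture to an existence problem for Lagrangian tori.
\end{abstract}

\section{Introduction and statement of results}

Let $M^3$ be a closed oriented 3--manifold and $p\colon M^3\to S^1=\R/\Z$ a
fibration with connected fiber of genus $g\geq1$. Denote by $s$ the coordinate
on the first factor of $X=S^1\times M^3$. Thurston's construction \cite{Th}
gives the \emph{canonical} symplectic forms
\[
a\,ds\wedge dp+\beta ,
\]
where $a\neq0$ is a constant and $\beta$ is a closed 2--form on $M^3$ which is
an area form on every fiber.

Chen and Matveyev \cite{CM} stated the conjecture that every symplectic form on
the product of a circle and a 3--manifold is canonical up to deformation and
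diffeomorphism, and proved it for forms that come from a Lefschetz fibration.
Related results were obtained by Etg\"u \cite{E} and Bowden \cite{Bo}. Friedl
and Vidussi \cite{FV2} have since shown that the 3--manifold always fibers. The
assertion about the form is known when the fiber is a sphere \cite{LM}. To our
knowledge it is open for every $M^3$ with $g\geq1$, including $T^3$. The
available results assume some structure on the whole of $X$: a Lefschetz
fibration \cite{CM}, a free circle action preserving the form \cite{HW}, or an
integrable complex structure tamed by it \cite{LN}.

We show that a condition on finitely many tori is enough. Fix a chain
$c_1,\dots,c_{2g}$ of simple closed curves on a fiber. This means that
consecutive curves cross once and the other pairs are disjoint.

\begin{definition}
A \emph{Lagrangian chain} for a symplectic form $\omega$ on $X$ consists of
embedded Lagrangian tori $L_1,\dots,L_{2g}$ such that $L_i$ is homotopic to
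$S^1\times c_i$, consecutive tori meet cleanly along one circle homotopic to
$S^1\times\{pt\}$, and the other pairs are disjoint.
\end{definition}

\begin{thm}\label{main}
Let $\omega$ be any symplectic form on $X=S^1\times M^3$ which admits a
Lagrangian chain. Then there is a self-diffeomorphism $h$ of $X$, homotopic to
the identity, such that $h^*\omega$ is equal to a canonical form.
\end{thm}

\begin{cor}\label{torus}
A symplectic form on $T^4$ for which the two tori $\{x_3=x_4=0\}$ and
$\{x_2=x_4=0\}$ are Lagrangian is diffeomorphic to a form with constant
coefficients.
\end{cor}

\begin{cor}\label{pencil}
Let $f$ be a Lefschetz fibration or a Lefschetz pencil on $X=S^1\times M^3$, and
$\omega$ a symplectic form which is positive on the fibers and K\"ahler in the
standard charts at the base points. Let $\Lambda$ be a regular neighborhood of
$\bigcup c_i$ in the fiber of $p$. Suppose that $S^1\times\Lambda\subset X$ is
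homotopic to an embedding off the base locus, on which $\omega$ is exact and $f$
is the projection onto an embedded circle of regular values. Then $\omega$ is
canonical up to deformation and diffeomorphism.
\end{cor}

\noindent{\bf Remarks}\quad
(1) The tori $S^1\times c_i$ form a Lagrangian chain for every canonical form.
So what remains of the conjecture is equivalent to the statement that every
symplectic form can be deformed to one with a Lagrangian chain, for some
fibration $p$. We do not prove that statement. The forms treated in \cite{CM}
acquire a chain after a deformation; we do not claim that they have one as they
stand.

(2) Cohomologous canonical forms for $p$ are joined by a straight line of such
forms. Hence forms with a Lagrangian chain are classified up to diffeomorphisms
homotopic to the identity by their cohomology classes.

(3) The tori are not assumed to be smoothly unknotted. One cannot ask that $h$
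be isotopic to the identity, by the examples of Lou and Zhang on $T^4$
\cite{LZ}.

(4) The exactness in Corollary \ref{pencil} is automatic when $[\omega]$ is a
multiple of the dual of the fiber of $f$.

\medskip

Section 4 contains a stronger version of Theorem \ref{main}, in which $X$ is
only assumed to be homotopy equivalent to $S^1\times M^3$.

A neighborhood of a Lagrangian chain is the product of an annulus with a
once-punctured surface of genus $g$. The main task is to cap off that surface by
a symplectic disc. No curve count detects the resulting closed surface directly,
so we use Luttinger surgeries \cite{Lu} in the neighborhood to reach manifolds
with $b^+=1$. Comparing the Gromov invariants of $2^g$ of these manifolds
produces a symplectic torus crossing the neighborhood once (Lemma on Bridges).
Wall crossing then supplies a curve of genus $2g$. We give the neighborhood the
complex structure of a generic flat $\C^*$--bundle, and Abel's theorem forces so
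much of the topology of the curve into the neighborhood that a disc is left over
(Lemma on Discs).

The remaining steps adapt known methods. The disc moves in a solid torus as in
the work of Dimitroglou Rizell, Goodman and Ivrii \cite{DGI}. Its holonomy is
removed following an idea of Eliashberg and Polterovich \cite{EP}. We finish
with McDuff's theorem on ruled surfaces and the inflation technique of Lalonde
and McDuff \cite{LM,Mc2}.

Section 2 lists the results that we quote. The two lemmas are proved in Section
3, and the theorem and its corollaries in Section 4.

\section{Recollections}

Almost complex structures are compatible with the symplectic form. On a closed
4--manifold we identify $H_2$ with $H^2$, and $K$ denotes the canonical class.

\subsection{Gromov invariants when $b^+=1$}

Let $(Z,\omega)$ be a minimal closed symplectic 4--manifold with $b^+=1$. Put
$I(e)=e\cdot e-K\cdot e$. A simple holomorphic curve in the class $e$ has
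Fredholm index at most $I(e)$. Its genus is at most
$1+\frac12(e\cdot e+K\cdot e)$, with equality exactly when it is embedded.

We use Taubes' invariants \cite{T}: the number $\Gr(e)$ when $I(e)=0$, and the
number $\Gr(e;\lambda_1,\lambda_2)$ when $I(e)=2$ and $\lambda_1,\lambda_2$ are
loops. For generic $J$ they are weighted counts of finite collections of
disjoint embedded $J$--curves, with multiplicities, of total class $e$ and
meeting the loops. If $e\cdot e=K\cdot e=0$, all the curves are tori of square
zero, and the weight of a collection depends only on its multiplicities and on
$J$ near it. If an invariant is non-zero, Gromov compactness gives a holomorphic
cycle in the class $e$, meeting the loops, for every $J$.

Genericity for the curves that enter a given open set can be achieved by
perturbing $J$ in that set. For the unbranched covers of tori that occur in the
weights, see \cite[Theorem B]{W3}.

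The equality of the Seiberg--Witten and Gromov invariants, the conjugation
symmetry and the wall crossing formula give the following; see
\cite[Lemma 2.3, Theorem 2.9, Lemma 3.3]{LL}.

\begin{thm}[Taubes, Li--Liu]\label{wall}
Suppose that $H^1(Z;\Z)$ has a basis $\theta,\phi$ with
$F=\theta\cup\phi\neq0$ rationally.
\begin{enumerate}
\item If $I(e)=0$, then $\Gr(e)-\Gr(K-e)=\pm(e\cdot F-\frac12K\cdot F)$, with a
sign independent of $e$.
\item If $I(e)=2$ and $\lambda_1,\lambda_2$ form a basis of $H_1(Z;\Z)$ modulo
torsion, then $\Gr(e;\lambda_1,\lambda_2)\pm\Gr(K-e;\lambda_1,\lambda_2)=\pm1$.
\end{enumerate}
\end{thm}

\subsection{Spheres and planes}

\begin{thm}[McDuff \cite{Mc1}; see also \cite{W2}]\label{ruled}
Let a closed connected symplectic 4--manifold contain an embedded symplectic
sphere of square zero. For generic $J$, the $J$--curves in its class are the
fibers of a Lefschetz fibration of genus zero.
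\end{thm}

Let $L$ be a Lagrangian torus in a closed symplectic 4--manifold $X$. A flat
metric on $L$ and a Weinstein neighborhood give $X\setminus L$ a negative
cylindrical end. The closed Reeb orbits are the oriented closed geodesics, and
they come in circles of parallel orbits. Let $J$ be the standard cylindrical
structure on this end.

\begin{prop}\label{planes}
Let $D_0\subset X\setminus L$ be an embedded $J$--holomorphic plane of index one,
asymptotic to a simple geodesic. Suppose that the component of $D_0$ in the
moduli space of planes is compact. Then this component contains exactly one
plane asymptotic to each parallel geodesic, and these planes foliate an embedded
hypersurface. After a modification in an arbitrarily small neighborhood of $L$,
small in the cylindrical metric, they are still disjoint embedded symplectic
planes and coincide near $L$ with the cylinders over the orbits.
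\end{prop}

This is the solid torus construction of \cite[Section 5]{DGI}, which uses the
ambient manifold only to obtain compactness. We recall the reason. With its
orbit fixed, a plane in the component has index $0$ and normal Chern number
$-1$. With its orbit free, these numbers are $1$ and $0$. So automatic
transversality \cite{W1} applies, evaluation at the orbit is a local
diffeomorphism, and the infinitesimal deformation has no zeros. The adjunction
formula and positivity of intersections \cite{S,W1,HL} show that the planes are
embedded, disjoint, and determined by their orbits. They converge exponentially
to the cylinders, and can therefore be cut off.

\subsection{The canonical class of $S^1\times M^3$}

The following is due to Kronheimer and Vidussi; see
\cite[Section 2, in particular Theorem 2.2]{FV1}.

\begin{thm}\label{KV}
Let $M^3$ be irreducible and let $\omega$ be an integral symplectic form on
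$S^1\times M^3$, with K\"unneth component $[ds]\cup\alpha$, where
$\alpha\in H^1(M^3)$. Then $K$ is pulled back from $M^3$, and
$K\cdot([ds]\cup\alpha)$ is the Thurston norm of $\alpha$.
\end{thm}

\section{Preparatory material}

From now on $(X,\omega)$ is a closed symplectic 4--manifold with a fixed homotopy
equivalence to $S^1\times M^3$. In particular $X$ is aspherical, and its Euler
characteristic and signature vanish. Put $\theta=[ds]$ and $\phi=[dp]$ in
$H^1(X;\Z)$.

\subsection{Plates}

Let $\Lambda$ be a compact surface of genus $g$ with one boundary circle and an
area form $\sigma$.

\begin{definition}
A \emph{plate} is a symplectically embedded copy of
\[
P=S^1\times[-\e,\e]\times\Lambda,\qquad \Omega=ds\wedge d\tau+\sigma .
\]
A plate in $X$ is \emph{admissible} if its circle factor is homotopic to the
circle factor of $S^1\times M^3$, and the image of $H_1(\Lambda;\Q)$ in
$H_1(M^3;\Q)$ is $\ker\phi$.
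\end{definition}

We call the fibers of $P\to\Lambda$ \emph{vertical}. Every annulus
$S^1\times\{(\tau,y(\tau))\}$ in a plate is symplectic, whatever the path $y$.

\begin{lem}\label{chain}
A Lagrangian chain has a neighborhood which is an admissible plate.
\end{lem}

\begin{proof}
Near $L_i\cap L_{i+1}$ there are coordinates with
$\omega=ds\wedge d\tau+dx\wedge d\xi$, $L_i=\{\tau=\xi=0\}$ and
$L_{i+1}=\{\tau=x=0\}$, by the normal form for clean intersections \cite{P}.
Orient the intersection circles so that $\theta=1$ on them. Those lying on $L_i$
are then parallel, so rotation in $s$ extends to a free circle action on $L_i$.
Weinstein's theorem extends the charts to an identification of a neighborhood of
$L_i$ with a neighborhood of the zero section in $T^*S^1\times T^*S^1$. The union
of these neighborhoods contains a plate, with $\Lambda$ a linear plumbing of $2g$
annuli. It is admissible because the $c_i$ span $\ker\phi$.
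\end{proof}

Let $A$ be a closed 1--form with compact support in $\inte\Lambda$. Every class in
$H^1(\Lambda;\R)$ has such a representative. Let $\Phi_\tau$ be the flow of the
vector field $V$ with $\iota_V\sigma=-A$. The map
$(s,\tau,y)\mapsto(s,\tau,\Phi_\tau(y))$ pulls $\Omega$ back to
\[
\Omega_A=(ds+A)\wedge d\tau+\sigma ,
\]
so we may use $\Omega_A$ in place of $\Omega$ whenever convenient.

Fix an admissible plate $P\subset X$. Add a circle-valued function on $\Lambda$
to $s$ and undo the effect on $\Omega$ as above. In this way we arrange that
$\theta|_P=[ds]$. Represent $\theta$ and $\phi$ by closed forms equal to $ds$ and
$0$ on $P$.

Since $\omega$ is exact on $P$, the K\"unneth component of $[\omega]$ is
$a\,\theta\cup\phi$, and $a\neq0$ because $[\omega]^2>0$. We change the sign of
$p$ if necessary so that $a>0$. With $F=\theta\cup\phi$ we have
\begin{equation}\label{area}
[\omega]\cdot[S^1\times\gamma]=a\,\phi(\gamma)\quad\text{for }\gamma\in H_1(M^3),
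\qquad [\omega]\cdot F>0 .
\end{equation}
Throughout this section we assume that
\begin{equation}\label{K}
K\cdot F=2g-2,\qquad K\cdot[S^1\times\gamma]=0\quad\text{for }\gamma\in H_1(M^3).
\end{equation}

We shall use the following complex structures on the interior $W$ of a plate.
Collapse $\partial\Lambda$ to a point $o$. This gives a closed surface $\Sigma$
over which $\sigma$ extends as an area form. Choose a complex structure on
$\Sigma$. The locally defined functions
\[
z=\sqrt{\frac{\e-\tau}{\e+\tau}}\;\exp 2\pi i\Big(s+\int A\Big)
\]
identify $W$ with the complement of the zero section, over $\Sigma\setminus\{o\}$,
in a flat unitary line bundle $\mathcal L_A\to\Sigma$. Call this complex structure
$J_A$. The form $\Omega_A$ extends to a K\"ahler form on the ruled surface
$\widehat W=\mathbb P(\mathcal L_A\oplus\mathcal O)$. The complement
$\widehat W\setminus W$ consists of the zero section, the infinity section and the
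fiber over $o$. Every holomorphic line bundle of degree zero on $\Sigma$ is some
$\mathcal L_A$.

A \emph{box} is a set $Q=S^1\times[-\e',\e']\times\Lambda'$, where $\e'<\e$ and
$\Lambda'$ is the complement in $\Sigma$ of a small open disc about $o$. Its
\emph{lids} are the faces $\tau=\pm\e'$. Let $W_n$ be an exhaustion of $W$ by
boxes.

\begin{lem}\label{limit}
Let $C_n$ be $J_A$--holomorphic curves, closed in $\inte W_n$, of bounded area.
A subsequence converges, locally as currents and as sets, to a curve $C_\infty$
whose closure in $\widehat W$ is analytic. Let $y_1,\dots,y_r$ be the points of
$\Sigma\setminus\{o\}$ over which the closure meets the zero or the infinity
section. Fix $\Lambda'$ and disjoint closed discs $D_j\subset\inte\Lambda'$ about
the $y_j$. For generic $\e'$ close to $\e$ and all large $n$:
\begin{enumerate}
\item $C_n$ meets the lids of $Q$ in circles lying over $\bigcup\inte D_j$, with at
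least one circle over each disc;
\item $\int ds\neq0$ on each of these circles.
\end{enumerate}
The same holds for one lid, if the curves are given only in the region
$\tau>\e/4$ or only in the region $\tau<-\e/4$.
\end{lem}

\begin{proof}
Convergence and extension are Bishop's theorems \cite{Bi}. The closure contains
neither section, so it meets them in finitely many points. For $\e'$ close to
$\e$, the curve $C_\infty$ meets the lids only over $\bigcup\inte D_j$, and crosses
a lid over each disc. Both properties pass to $C_n$. Along a regular level curve
of $|z|$ on $C_n$, the form $d\arg z=2\pi(ds+A)$ does not vanish, and $A$ is exact
over $D_j$.
\end{proof}

\subsection{Regluing}

Let $\psi$ be an area-preserving diffeomorphism with compact support in
$\inte\Lambda$. Cut $X$ along $S^1\times\{0\}\times\Lambda$ and reglue by
$\mathrm{id}\times\psi$. The result is a symplectic manifold $X_\psi$; for a Dehn
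twist this is a Luttinger surgery. Up to symplectomorphism it does not matter at
which level $\tau$ we cut.

The manifold $X_\psi$ is the union of $Y=\overline{X\setminus P}$ and a plate, on
which we use the coordinates that agree with the old ones for $\tau>0$. The forms
representing $\theta$ and $\phi$ survive. The Euler characteristic and signature
are unchanged. So are $[\omega]\cdot F$ and $K\cdot F$, because $\phi$ vanishes on
the plate.

\begin{lem}\label{reglue}
There are a map $\psi_0$ and Dehn twists $T_1,\dots,T_g$, supported in disjoint
closed annuli $\nu_1,\dots,\nu_g\subset\inte\Lambda$, with the following
properties. For $k\in\Z^g$ put $\psi_k=\psi_0T_1^{k_1}\cdots T_g^{k_g}$ and
$X_k=X_{\psi_k}$. If all $k_i$ are large, then:
\begin{enumerate}
\item $\theta,\phi$ is a basis of $H^1(X_k;\Z)$.
\item Modulo torsion, $H_2(X_k;\Z)$ has a basis $F,S$ with $F\cdot F=S\cdot S=0$,
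$F\cdot S=1$, $[\omega]\cdot S=a$ and $K=(2g-2)S$. In particular $X_k$ is minimal
and $b^+=1$.
\item The torsion subgroup of $H^2(X_k;\Z)$ has order $\mu(k)$, where $\mu$ is a
polynomial of degree one in each $k_i$ whose coefficient of $k_1\cdots k_g$ is
non-zero.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H=H_1(\Lambda;\Q)$, and let $i_\pm\colon H\to H_1(Y;\Q)$ be induced by the
faces $\tau=\pm\e$. With integer or rational coefficients, $H_1(X_\psi)$ is the
quotient of $H_1(Y)$ by the image of $i_+-i_-\psi_*$. Let $G\subset H_1(Y;\Q)$ be
the common kernel of $\theta$ and $\phi$. Admissibility gives $G=i_+H+i_-H$.

The boundary $\partial Y$ is the product of $S^1$ with the double of $\Lambda$,
whose first homology is the symplectic space $H\oplus\overline H$. Let $R$ be the
kernel of $H\oplus\overline H\to G$. The annihilator of $R$ consists of the
restrictions of classes $\xi\in H^1(Y;\Q)$. It is isotropic, because
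$\theta\cup\xi\cup\xi'$ vanishes on $[\partial Y]$. So $R$ contains a Lagrangian
subspace $R_0$.

Choose a Lagrangian subspace $H_0\subset H$ with $(H_0\oplus0)\cap R_0=0$. It is
spanned by disjoint simple curves $a_1,\dots,a_g$, and we let $T_i$ be the twist
along $a_i$. The subspace $\{w:(v,w)\in R_0\text{ for some }v\in H_0\}$ is
isotropic. Choose $\psi_0$ so that $\psi_{0*}H_0$ meets it trivially. Then
$H_0\oplus\psi_{0*}H_0$ is complementary to $R_0$.

Complete the $a_i$ to a symplectic basis $a_i,b_i$, and consider the map
\[
H\to(H\oplus\overline H)/R_0,\qquad c\mapsto(c,-\psi_{k*}c).
\]
The variable $k_i$ occurs only in the image of $b_i$, through the term
$\pm k_i(0,\psi_{0*}a_i)$. So the determinant has degree at most one in each
$k_i$. Its top coefficient is, up to sign, the determinant of the vectors
$(a_i,0)$ and $(0,\psi_{0*}a_i)$, which is non-zero. Thus for large $k_i$ the map
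$i_+-i_-\psi_{k*}$ is onto $G$. This proves (1), and $b_2(X_k)=2$ follows.

Choose $\gamma$ with $\phi(\gamma)=1$. In $X$ the class $[S^1\times\gamma]$ has
zero intersection with $H_2(P)$, so it comes from a class $S\in H_2(Y;\Z)$. Now
(2) follows from (\ref{area}) and (\ref{K}).

The classes $[\omega]$ and $F$ span $H^2(X_k;\R)$, and both vanish on the plate.
By duality $H_2(X_k,Y;\Q)\cong\Q^{2g}$ injects into $G$. Hence $\dim G=2g$ and
$R=R_0$. So the order of the torsion of $H_1(X_k;\Z)$, which is that of
$H^2(X_k;\Z)$, is a fixed multiple of the absolute value of the determinant. The
determinant has constant sign for large $k_i$. This proves (3).
\end{proof}

\subsection{Lemma on Bridges}

A \emph{bridge} for $P$ is an embedded symplectic annulus $B\subset X$ which meets
$P$ exactly in its boundary circles $S^1\times\{\pm\e\}\times\{y_\pm\}$, continues
the vertical annuli over $y_\pm\in\inte\Lambda$ near them, and has $\int\phi=1$
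along an arc from the circle at $\tau=\e$ to the circle at $\tau=-\e$.

\begin{lem}[Lemma on Bridges]\label{bridge}
After $P$ is shrunk, it has a bridge.
\end{lem}

\begin{proof}
{\bf Step 1: Tori that meet all the twisting regions.}
For $k$ large, let $N_d(k)$ be the sum of the invariants $\Gr(e)$ of $X_k$ over all
$e$ equal to $dS$ modulo torsion. Theorem \ref{wall}(1) gives
\[
N_g(k)-N_{g-2}(k)=\pm\mu(k).
\]
By the product Ramsey theorem, the sign is constant on some set
$\mathcal K=\prod_{i=1}^g\{k_i',k_i''\}$ with $k_i'\neq k_i''$ large. The
alternating sum of $\mu$ over $\mathcal K$ is non-zero by Lemma \ref{reglue}(3).
So the alternating sum of $N_d$ is non-zero for $d=g$ or for $d=g-2$. Here
$d\geq1$, since $N_d$ is independent of $k$ for $d\leq0$.

Regard $X_k$ as a regluing of $X_{\psi_0}$, and put
$U_i=S^1\times[-\e/4,\e/4]\times\nu_i$. Outside $\bigcup U_i$, give the open plate
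of $X_k$ the complex structure $J_A$, $A=0$, of the plate of $X_{\psi_0}$. Extend it
over $U_i$ in a way that depends only on $k_i$, so that in the coordinates of the
plate of $X_k$ it is the sum of the fixed vertical structure and a complex
structure $j_\tau$ on $\Lambda$. Then $j_\tau$ is constant for $\tau\geq\e/4$ and for
$\tau\leq-\e/4$. The vertical annuli and the function $z$ are holomorphic.

For large $n$, let $J_n$ agree with this structure on $W_n$. Outside $W_n$, take it
to be the same for all $k\in\mathcal K$, and generic for all of them. This is
possible because $\omega$ is exact on the plate, so no closed curve lies in $W_n$.

Consider a collection of tori that is counted in $N_d(k)$ and misses some $U_i$,
and take the least such $i$. The same collection lies in the manifold obtained by
switching $k_i$. Its tori still have square zero and the same positive pairings
with $F$, so it is counted in $N_d$ there too, with the same weight. These two
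contributions to the alternating sum cancel. Hence for each $n$ there is a
collection, in some $X_k$, that meets every $U_i$. Let $C_n$ be the union of its
tori, and pass to a subsequence with $k$ fixed. Each component $T$ of $C_n$ has
class $d(T)S$, where
\begin{equation}\label{degree}
d(T)=\int_T\theta\wedge\phi\geq1,\qquad \sum_T d(T)\leq g .
\end{equation}

{\bf Step 2: The tori are nearly vertical in a box.}
Apply Lemma \ref{limit} to the upper and lower parts of the plate of $X_k$. For any
small $\delta>0$ we obtain a box $Q$ with $\e'>3\e/4$, and disjoint discs $D_j$ of
diameter at most $\delta$, such that $C=C_n$ meets the lids only over
$\bigcup\inte D_j$. We take $\Lambda'$ large enough to contain the supports of
$\psi_0$ and of the $T_i$ in its interior.

Put $\Lambda''=\inte\Lambda'\setminus\bigcup D_j$. Suppose that a component $T$ of
$C$ meets $Q$ over $\Lambda''$. That part of $T$ projects properly to $\Lambda''$,
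with positive degree by positivity of intersections with the vertical annuli.
Take closed compactly supported 1--forms $\xi,\xi'$ on $\Lambda''$ with
$\int\xi\wedge\xi'=1$. Their pull-backs span $H^1(T;\R)$ and have zero product with
$\phi$. Thus $\phi$ is exact on $T$, contrary to (\ref{degree}).

So, after shrinking $\Lambda'$ slightly, each component of $C\cap Q$ lies over one
disc $D_j$. Call these components \emph{passes}. The function $z$ makes a pass a
branched cover of the annulus $|\tau|\leq\e'$. Its boundary circles are essential
in its torus $T$, by Lemma \ref{limit}(2). So the pass is an annulus and the cover
is unbranched. All passes in $T$ have the same degree $m(T)$, and $m(T)$ divides
$d(T)$.

If $T$ contains passes, the rest of $T$ consists of equally many annuli, each
running from the upper lid to the lower one. For such an annulus $B$, let
$\ell(B)\in\Z$ be the integral of $\phi$ along an arc crossing it in this
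direction. Then
\begin{equation}\label{sum}
d(T)=m(T)\sum_{B\subset T}\ell(B).
\end{equation}

{\bf Step 3: Counting passes.}
Extend $B$ along the adjacent passes to the levels $\tau=\pm\e/2$. It avoids the
regluing, so we may regard it as lying in $X$. In the regions $\e/4<|\tau|<\e'$ a
pass is given by a holomorphic map from the $m(T)$--fold cover of an annulus to a
disc of diameter at most $\delta$, and $m(T)\leq g$. By the Cauchy estimates, the
pass is vertical up to $O(\delta)$ in $C^1$ for $\e/3\leq|\tau|\leq2\e/3$.

We can therefore close $B$ up by a singular annulus in $P$ of area
$m(T)\e+O(\delta)$. One generator of the resulting singular torus is $m(T)$ times
the circle factor. So the class of this torus is $m(T)[S^1\times\gamma]$ with
$\phi(\gamma)=\ell(B)$. Its area is positive for small $\delta$, and (\ref{area})
gives $\ell(B)\geq1$.

If $\delta$ is less than the distances between the $\nu_i$, a pass meets at most
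one $U_i$. So there are at least $g$ passes. Comparing this with (\ref{degree}) and
(\ref{sum}), we find that $m(T)=1$ and $\ell(B)=1$ throughout.

Take any one of the extended annuli $B$. It is a $C^1$--small graph near its ends,
so a cut-off makes it vertical there and keeps it symplectic. It is then a bridge
for $S^1\times[-\e/2,\e/2]\times\Lambda'$.
\end{proof}

\subsection{Lemma on Discs}

We use logarithmic cut-offs twice below. Given $\delta,r_2>0$, there are $r_1<r_2$
and a function $\chi(|\zeta|)$ on $\C$ which passes between $0$ and $1$ on
$r_1\leq|\zeta|\leq r_2$ and satisfies $|\zeta||d\chi|\leq\delta$. If $u$ maps this
annulus to the plane with non-negative Jacobian, $|u|\leq c|\zeta|$ and
$|du|\leq c$, then
\begin{equation}\label{log}
\mathrm{Jac}(\chi u)\geq\chi^2\,\mathrm{Jac}(u)-|d\chi||u||du|\geq-c^2\delta .
\end{equation}

\begin{lem}[Lemma on Discs]\label{disc}
There are an admissible plate $P$, an embedded symplectic surface $F_0$ of genus
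$g$ and an embedded symplectic torus $q$ in $X$ such that
\begin{enumerate}
\item $F_0\cap P=\{0\}\times\{0\}\times\Lambda$, and $q\cap P$ is one vertical
annulus, over an interior point;
\item $F_0\cdot F_0=q\cdot q=0$, $\int_q\theta\wedge\phi=1$, and $F_0\cap q$ is a
single point.
\end{enumerate}
\end{lem}

\begin{proof}
Start with a plate that has a bridge $B$, and write its interval as $[-2\e,2\e]$.
Apply Lemma \ref{reglue} to this plate, and let $Z=X_\psi$ be one of the manifolds
$X_k$ with $k$ large. The bridge persists in $Z$. Let $W$ be the part $|\tau|<\e$
of the open plate of $Z$.

{\bf Step 1: The complex structure.}
Let $\Gamma\subset\Sigma$ be a wedge of $2g$ smooth loops at $o$ whose complement
is an open disc. Consider the divisors of degree zero that are supported on
$\Gamma$ and involve at most $2g-1$ points other than $o$. They form countably many
smooth families of real dimension at most $2g-1$. Their classes therefore have
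measure zero in the Jacobian of $\Sigma$, which has real dimension $2g$. Choose $A$
so that $\mathcal L_A$ is not one of these classes. Then:
\begin{itemize}
\item[$(*)$] A non-zero meromorphic section of $\mathcal L_A$ whose divisor is
supported on $\Gamma$ has zeros or poles at $2g$ or more distinct points other
than $o$.
\end{itemize}
Use coordinates on $W$ in which $\omega=\Omega_A$.

Closing up $B$ inside the plate of $X$ gives a torus of class $[S^1\times\gamma]$,
which has square zero. So the product framings of the normal bundle at the two
ends of $B$ extend over $B$. A neighborhood of $B$ is thus foliated by symplectic
annuli that are vertical near their ends.

Exhaust $\Sigma\setminus\Gamma$ by closed discs $\Delta_n$. In the layers
$\e\leq|\tau|\leq2\e$, use isotopies of discs in $\Lambda$ to join the vertical
annuli over $\Delta_n$ to the annuli near $B$. We obtain an embedded \emph{tube}
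$T^2\times\Delta_n\subset Z$ whose leaves $q_y$ are symplectic tori, with
$q_y\cap W$ the vertical annulus over $y$. The leaves have square zero and
$F\cdot q_y=1$, so their class is $S$.

We may assume that the base of the box $W_n$ contains $\Delta_n$. Let $J_n$ equal
$J_A$ on $W_n$, make the leaves holomorphic, and be generic outside the union of
$W_n$ and the tube. The second homology of this union is spanned by $S$ and by
tori $S^1\times c$ with $c\subset\Lambda$, so it pairs trivially with $S$. A simple
curve contained in the union is therefore a leaf, or else misses the tube and lies
in $W_n$. The latter is impossible. Hence all simple curves other than the leaves
are regular.

{\bf Step 2: An irreducible curve.}
Fix an integral class $E$ equal to $F+gS$ modulo torsion. Then $I(E)=2$. The class
$K-E$ has intersection $-1$ with the leaves, so it contains no holomorphic cycle.
Let $\lambda_1=S^1\times\{0\}\times\{y_0\}$ with $y_0\in\Delta_1$. Let $\lambda_2$ be
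a loop with $\phi(\lambda_2)=1$ which avoids the tube and the countably many regular
simple curves of index zero. By Theorem \ref{wall}(2) there is a
$J_n$--holomorphic cycle $C_n$ in the class $E$ that meets both loops.

Since $E\cdot S=1$, one component of $C_n$ has class $F+dS$ and multiplicity one,
and the classes of the others are positive multiples of $S$. Thus $d\leq g$.
Regularity gives $I(F+dS)=2(d-g+1)\geq0$. If $d=g-1$, every component would be a
leaf or a curve of index zero, and $C_n$ would miss $\lambda_2$. So $d=g$, and $C_n$
is an irreducible simple curve. Its genus is at most $2g$, with equality only if
it is embedded. It meets each leaf exactly once and transversally, so its
intersection with the tube is a disc.

{\bf Step 3: The limit.}
Apply Lemma \ref{limit} to the curves $C_n\cap W_n$. All the points $y_j$ lie on
$\Gamma$. Otherwise, for large $n$, the disc in which $C_n$ meets the tube would
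contain a circle with $\int ds\neq0$. In particular the vertical components of
$C_\infty$ lie over $\Gamma$.

Since $C_\infty$ meets $\lambda_1$, it has a non-vertical component. A vertical
annulus over $\Delta_n$ meets $C_n$ at most once. So the non-vertical part of the
limit has degree one over $\Sigma$, counted with multiplicity. It is therefore the
graph of a non-zero meromorphic section $f$ of $\mathcal L_A$ whose divisor is
supported on $\Gamma$. By $(*)$, at least $2g$ of the points $y_1,\dots,y_r$ are
zeros or poles of $f$.

{\bf Step 4: The disc.}
Take a box $Q$ and discs $D_j$ as in Lemma \ref{limit}, and put
$\Lambda''=\Lambda'\setminus\bigcup\inte D_j$. Choose $\e'$ so that the graph of $f$
over $\Lambda''$ lies in $|\tau|<\e'$. For large $n$, the part $C''$ of $C_n\cap Q$
over $\Lambda''$ is a graph $C^1$--close to that of $f$. It has $r+1$ boundary
circles. On each of them $\theta$ takes, up to sign, the order of $f$ at the
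corresponding point $y_j$ or $o$. So at most $r+1-2g$ of these circles are
contractible in $Z$.

On the other hand, the complement of $C''$ in the normalization of $C_n$ has Euler
characteristic at least
\[
(2-4g)-(1-2g-r)=r+1-2g .
\]
So it has at least $r+1-2g$ components that are discs. Equality must hold
everywhere. It follows that $C_n$ is embedded, that $f$ has neither a zero nor a
pole at $o$, and that the circle over $\partial\Lambda'$ bounds a disc $D\subset C_n$.

Moreover $D\cap Q=\partial D$. Indeed, any other component of $D\cap Q$ would lie
over the interior of some $D_j$. It cannot be closed, so it would have a boundary
circle on a lid, and $\theta\neq0$ on that circle.

{\bf Step 5: Straightening.}
Let $\zeta$ be a coordinate on $\Sigma$ at $o$, and let $u_0=(s_0,\tau_0)$ be the point
of the annulus given by $f(o)$. Choose $r_2$ so small that the disc
$|\zeta|\leq r_2$ misses the $D_j$ and the supports of $A$ and $\psi$. Choose a
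logarithmic cut-off $\chi$, equal to $1$ near $r_1$ and to $0$ near $r_2$. Carry out
Step 4 with $\Lambda'=\{|\zeta|\geq r_1\}$.

Over $r_1\leq|\zeta|\leq r_2$, the curve $C_n$ is the graph of a holomorphic map
$u_n$ to the annulus. Replace $u_n$ by $u_0+\chi(u_n-u_0)$. By (\ref{log}) the new
graph is symplectic if $\delta$ is small and $n$ is large. Together with $D$ and
$\{u_0\}\times\{|\zeta|\geq r_2\}$ it forms an embedded symplectic surface $F_0$ of
genus $g$.

Let $q=q_y$, where $y\in\Delta_n\cap\Lambda''$ lies in $|\zeta|>r_2$ and outside the
supports of $A$ and $\psi$. This leaf misses $D$, so it meets $F_0$ once. Also
$\phi$ is exact on $F_0$. Hence $[F_0]=F$ modulo torsion, and $F_0\cdot F_0=0$.

Finally, reglue by $\psi^{-1}$ at a level of $Q$ other than $\tau_0$. This returns us
to $X$ without touching $F_0$ or $q$. A thin plate about the level $\tau_0$, over
$\{|\zeta|\geq r_2\}$, has the required properties after translating $s$ and $\tau$.
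\end{proof}

\subsection{Hypersurfaces foliated by circles}

\begin{lem}\label{action}
Suppose that $X$ contains a hypersurface $N=S^1\times\Sigma$ with a collar on which
$\omega=ds\wedge d\tau+\sigma$, and a symplectic torus $q$ of square zero which
meets the collar in one vertical annulus. Then $\omega$ is isotopic to a form
invariant under a free circle action whose orbits include the circles of $N$.
\end{lem}

\begin{proof}
Cut $X$ along $N$ and collapse the circles in both boundary components. The result
is a closed connected symplectic manifold of Euler characteristic $4-4g$. It
contains two surfaces $\Sigma_\pm$ with product neighborhoods $D^2\times\Sigma$.
The torus $q$ becomes a sphere of square zero meeting each of them once.

Apply Theorem \ref{ruled} with $J$ a product near $\Sigma_\pm$ and generic
elsewhere. The surfaces $\Sigma_\pm$ are sections, and the Euler characteristic
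shows that there are no singular fibers. Near $\Sigma_\pm$ the fibers are graphs
of holomorphic maps $\zeta\mapsto u(y,\zeta)$ with $u(y,0)=y$. Replace $u$ by
$\exp_y(\chi\exp_y^{-1}u)$, where $\chi$ is a logarithmic cut-off vanishing near
$0$. For small $r_2$ and $\delta$ the new graphs still form a foliation, and they
are symplectic by the estimate (\ref{log}), which holds up to $O(r_2)$.

Thus $X$, cut along $N$, is a bundle of symplectic annuli over $\Sigma$, vertical
near the boundary. The free circle actions on an annulus that agree with the
rotation near its boundary form a contractible space. So the rotation of a smaller
collar extends to a free action on $X$ preserving each annulus.

The annuli descend to a line field on $X/S^1$ with a return map on $\Sigma$. We
change the line field in the collar, keeping it transverse to the levels of
$\tau$, so that the return map preserves $\sigma$. The annuli remain symplectic.
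Now $\sigma$ extends to a closed 2--form $\beta$ on $X/S^1$ whose kernel is the line
field. On $X$ we have $\omega\wedge\beta>0$.

The class $[\omega]-[\beta]$ vanishes on $N$, hence on $X\setminus N\cong N\times\R$.
So $\omega$ is cohomologous to an invariant form
\[
\kappa=\beta+(a'ds+A)\wedge d\rho(\tau).
\]
Here $A$ is a closed 1--form on $\Sigma$, and $\rho$ is non-decreasing with total
increase one inside the collar. Integrating over one of the annuli, closed up
invariantly in the collar, shows that $a'>0$.

Let $\bar\omega$ be the average of $\omega$ over the circle, and
$\omega_v=(1-v)\omega+v\bar\omega$ for $0\leq v\leq1$. These forms are positive on
the annuli and equal to $\omega$ on the collar. Therefore
\[
\omega_v\wedge\kappa=\omega_v\wedge\beta+a'ds\wedge d\rho\wedge\sigma>0,
\qquad \kappa^2=2a'ds\wedge d\rho\wedge\beta\geq0 .
\]
So $\omega+t\kappa$ is symplectic for all $t\geq0$, and $\omega_v+t\kappa$ is
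symplectic for all $v$ once $t$ is large. Dividing by $1+t$ gives a path of
cohomologous symplectic forms from $\omega$ to an invariant form.
\end{proof}

\section{The main theorem}

\begin{thm}\label{full}
Let $p\colon M^3\to S^1$ be a fibration of a closed oriented 3--manifold, with
connected fiber of genus $g\geq1$. Let $(X,\omega)$ be a closed symplectic
4--manifold with a homotopy equivalence to $S^1\times M^3$. Suppose that $X$
contains an admissible plate, for instance that it has a Lagrangian chain, and
that its canonical class satisfies {\rm(\ref{K})}. Then there is a diffeomorphism
$h\colon S^1\times M^3\to X$, homotopy inverse to the given equivalence, such that
$h^*\omega$ is a canonical form.
\end{thm}

\begin{proof}
Take $P$, $F_0$ and $q$ from the Lemma on Discs.

{\bf Step 1: A circle of symplectic surfaces.}
Let $\Lambda_1\subset\inte\Lambda$ be the complement of a thin collar of the
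boundary, so that $q$ lies over its interior. The torus
$L=S^1\times\{0\}\times\partial\Lambda_1$ is Lagrangian. Near $L$ write
$\omega=ds\wedge d\tau+dx\wedge d\xi$ with $L=\{\tau=\xi=0\}$, and give $L$ the flat
metric in $(s,x)$.

Near $L$, the open disc $D_0=F_0\setminus\Lambda_1$ is a cylinder over a simple
geodesic. The surfaces $\Lambda_s=\{s\}\times\{0\}\times\inte\Lambda_1$ are cylinders
over the oppositely oriented geodesics. Choose a cylindrical $J$ on $X\setminus L$
for which $D_0$, $q$ and all $\Lambda_s$ are holomorphic. Since $F_0\cdot F_0=0$, the
normal framing $(\partial_s,\partial_\tau)$ extends over $D_0$. So $D_0$ has Maslov
number two and index one.

We claim that the component of $D_0$ in the moduli space is compact. As $X$ is
aspherical, $\pi_2(X,L)$ is the kernel of $\pi_1(L)\to\pi_1(X)$, and it is generated
by $D_0$. A limit building \cite{BEHWZ} has genus zero and one puncture, and
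contains no closed spheres. Hence it contains a plane. This plane lies in
$X\setminus L$, because no closed geodesic is contractible in $L$. Its area is a
positive integer multiple of that of $D_0$, so it is the only component in
$X\setminus L$ and has the class of $D_0$. Any lower level joins orbits of equal
length, and is therefore trivial. This proves the claim.

Proposition \ref{planes} now gives a solid torus $V$ with boundary $L$, foliated by
symplectic discs. The planes and the $\Lambda_s$ have disjoint families of
asymptotic orbits, so their intersection numbers are constant in the family. These
numbers vanish for $D_0$, and so does the intersection number with $q$. By
positivity of intersections, the interior of $V$ misses $q$ and all $\Lambda_s$.
Thus
\[
N=V\cup(S^1\times\{0\}\times\Lambda_1)
\]
is a smooth closed hypersurface. The coordinate $s$ extends to a fibration
$N\to S^1$ with symplectic fibers homologous to $F_0$. Choose a collar of $N$ on
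which $\omega=\omega|_N+ds\wedge d\tau$, extending the coordinates of the plate near
$\Lambda_1$.

{\bf Step 2: Removing the holonomy.}
Put $b=\int_{F_0}\omega>0$ and $w=[\omega]-a[F_0]-b[q]$. The class $w$ pairs
trivially with $q$ and with the tori $S^1\times c$, $c\subset\Lambda_1$. These span
the subspace of classes $[S^1\times\gamma]$, which is its own orthogonal complement.
So $w=[S^1\times\gamma]$ for some $\gamma\in H_1(M^3;\R)$. Furthermore
$\phi(\gamma)=w\cdot F_0=0$, so $\gamma$ comes from $H_1(\Lambda_1;\R)$. It follows
that $[\omega]$ is represented by
\[
\eta=(a\,ds+A)\wedge d\rho(\tau)+\beta_q .
\]
Here $\rho$ is odd and non-decreasing, and goes from $-\frac12$ to $\frac12$ inside
the collar. The closed 1--form $A$ has compact support in $\inte\Lambda_1$ and
vanishes near $q$. The form $\beta_q$ is the pull-back, to a thin tube
$T^2\times D^2$ about $q$ with symplectic leaves vertical in the plate, of a
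non-negative bump form on $D^2$ of integral $b$.

Over $\Lambda_1$ we have $A\wedge d\rho\wedge\omega=0$ and
$A\wedge d\rho\wedge\beta_q=0$. Hence $\eta\wedge\omega\geq0$ and $\eta^2\geq0$. So
$\omega_t=\omega+t\eta$ is symplectic for all $t\geq0$, and $\omega_t/(1+t)$ is
isotopic to $\omega$.

Near $L$ the characteristics of $V$ are the $s$--circles. So the holonomy of $V$ is
a compactly supported area-preserving diffeomorphism of a disc, and is therefore
Hamiltonian. Thus $V=S^1\times D^2$ with $\omega|_V=\sigma_D+ds\wedge dH$, where
$\sigma_D$ is an area form and the function $H$ vanishes near $L$. On the collar of
$V$,
\[
\omega_t=\sigma_D+ds\wedge d\big(H+\tau+ta\rho(\tau)\big).
\]
Take $ta>2\max|H|$, and extend $H$ by zero over $N$. The equation
$\tau+ta\rho(\tau)=-H$ defines a hypersurface $N'\cong S^1\times\Sigma$ in the
collar. The restriction of $\omega_t$ to $N'$ is pulled back from $\Sigma$: it is
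$\sigma_D$ over the disc and $\sigma+t\beta_q$ over $\Lambda_1$. The torus $q$ is
still symplectic, and near $q\cap N'$ the form $\omega_t$ is a product for which $q$
is vertical. So Lemma \ref{action} applies to $\omega_t$ and $N'$. By Moser's
theorem, $\omega$ itself is invariant under a free circle action whose orbits are
homotopic to the circle factor.

{\bf Step 3: Identifying the quotient.}
By construction $X/S^1$ is a surface bundle over the circle. Its fundamental group
is identified with $\pi_1(M^3)$, and by Waldhausen's theorem \cite{Wa} this
identification is induced by a diffeomorphism. The central extension
$\pi_1(X)\to\pi_1(M^3)$ splits and $M^3$ is aspherical, so the circle bundle is
trivial. We choose the trivialization whose angular class is $\theta$. This gives a
diffeomorphism $h$ in the required homotopy class such that
\[
h^*\omega=ds\wedge\alpha+\beta ,
\]
where $\alpha$ and $\beta$ are closed forms on $M^3$, $\alpha\wedge\beta$ vanishes
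nowhere, and $[\alpha]=a\phi$. Cohomologous non-singular closed 1--forms on a closed
3--manifold are isotopic \cite{LB}. So we may assume that $\alpha=a\,dp$, and then
$h^*\omega$ is canonical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{torus}]
By Lemma \ref{chain} there is an admissible plate, so the K\"unneth component of
$[\omega]$ is a multiple of $\phi$. Perturb $\omega$ to a rational form with the same
property, and rescale it. This does not change $K$, so Theorem \ref{KV} gives
(\ref{K}). Now apply Theorem \ref{full} to the original form.

For $T^4$ take $s=x_1$ and $p=x_4$. Let $\beta_0$ be the constant form cohomologous to
$\beta$. The straight line from $\beta$ to $\beta_0$ gives an isotopy of canonical
forms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pencil}]
Pull back by $f$ an area form on the base, the Fubini--Study form in the case of a
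pencil. Near each base point, replace its potential $\log|z|^2$ by a smooth
plurisubharmonic function that agrees with it outside a small ball. This gives a
smooth closed form $\kappa$ with $\kappa^2\geq0$ and $\kappa\wedge\omega\geq0$. Near the
embedded $S^1\times\Lambda$ it is a pull-back, and $\kappa\wedge\omega>0$ there. The
forms $\omega+t\kappa$, $t\geq0$, are symplectic.

On the union of the tori $S^1\times c_i$ write $\omega=ds\wedge\alpha_s$. The periods
of $\alpha_s$ have mean zero in $s$, because $\omega$ is exact on $S^1\times\Lambda$.
So along the curves $c_i$ we can write $\alpha_s=\partial_sA_s-dH_s$, where $A_s$ and
$H_s$ are loops of closed 1--forms and of functions, compactly supported in
$\inte\Lambda$. Extend $A_s+H_s\,ds$ to the nearby fibers by a trivialization, and
multiply it by a cut-off function on the base. We obtain a 1--form $\lambda$ such
that $d\lambda$ vanishes on the fibers of $f$ and agrees with $\omega$ on the tori.

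For large $t$ the forms $\omega+t\kappa-v\,d\lambda$, $0\leq v\leq1$, are symplectic,
since $\kappa\wedge d\lambda=0$. For $v=1$ the tori form a Lagrangian chain, and
Theorem \ref{main} applies.
\end{proof}

\end{document}
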